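\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Su}{\mathbb{S}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\ot}{\otimes}
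\newcommand{\id}{\mathrm{id}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Ska}{\mathrm{Sk}^{\mathrm{adm}}}
\newcommand{\Zr}{Z^{\mathrm{rib}}}
\newcommand{\Zd}{Z^{\mathrm{def}}}
\newcommand{\Bord}{\mathrm{Bord}^{\mathrm{adm}}_3}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}_{\cC}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\title{Exact defects in skein theory and non-semisimple TQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K16, 57K31, 18M20, 18M30}

\begin{document}

\begin{abstract}
Kinnear and Runkel showed that the skein module of a 3-manifold with boundary defects is a state space of the defect Reshetikhin--Turaev theory, provided that the bulk and the defects carry semisimple labels. We remove both semisimplicity assumptions. For an arbitrary modular tensor category we extend the TQFT of De Renzi--Gainutdinov--Geer--Patureau-Mirand--Runkel to surface defects labelled by exact symmetric Frobenius algebras, which need not be separable, and we prove that the state spaces of this theory are the admissible defect skein modules. The class of labels cannot be enlarged: an algebra which labels a surface defect in any TQFT with this property is exact and symmetric Frobenius.
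\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A surface defect in a TQFT of Reshetikhin--Turaev type can be simulated by line defects: one punches holes in the surface until only a network of ribbons is left. The holes must be invisible, and for this reason the construction of Carqueville--Runkel--Schaumann \cite{CRS18} labels the ribbons by a $\Delta$-separable symmetric Frobenius algebra. Kinnear and Runkel \cite{KR26} recently described the state spaces of this theory by skeins, extending a description which goes back to \cite{BHMV95}. To a 3-manifold $\M$ with line and point defects in its boundary they attach a skein module $\Sk(\M)$. Each skein determines a defect bordism $\emptyset\to\partial\M$, and their main theorem says that the resulting map $\Phi:\Sk(\M)\to\Zd(\partial\M)$ is an isomorphism. Here the bulk is a modular \emph{fusion} category and the algebras are \emph{$\Delta$-separable}. The skein module itself needs neither assumption, and \cite{KR26} raises the problem of using it to introduce defects in non-semisimple TQFTs.

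Without surface defects, the non-semisimple theory is well developed. Every modular tensor category $\cC$ defines a TQFT $\Zr$ on \emph{admissible} ribbon bordisms \cite{DGG22}. The matching skein modules are the admissible ones of \cite{CGP23}, in which graphs must have a projective edge; see \cite{CGHP26,BH26,RST24,MW24,Hai25}. Less is known about surface defects. For $\Delta$-separable algebras the recipe of \cite{CRS18} can be applied to $\Zr$ as it stands, but it misses basic examples (Example~\ref{eg-lagrangian}). Hofer and Runkel \cite{HR25} take a defect extension of $\Zr$ as the input for their construction of logarithmic conformal field theories, and work out the transparent defect. Runkel and Wang \cite{RW26} construct a non-semisimple theory with a free boundary from a spherical category. Skein theories with defects in the interior of a 3-manifold are developed in \cite{BGJV26,CJR26}; these are defects of the four-dimensional theory and are of a different kind.

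\medskip

In this paper we determine for which algebras in a modular tensor category the theorem of \cite{KR26} holds. Recall that an algebra $A$ in $\cC$ is \emph{exact} if $N\ot P$ is a projective $A$-module for every $A$-module $N$ and every projective $P\in\cC$. We call a defect bordism \emph{admissible} if each component of the complement of its defects meets the incoming boundary or contains a projective ribbon. We write $\Ska(\M)$ for the admissible version of $\Sk(\M)$.

\begin{thm}[Theorems \ref{t-tqft} and \ref{t-main}]\label{t-intro}
Let $\cC$ be a modular tensor category, not necessarily semisimple. Then $\Zr$ extends to a TQFT $\Zd$ on admissible defect bordisms whose surface defects are labelled by exact symmetric Frobenius algebras. For every compact oriented 3-manifold $\M$ with such defects in its boundary, there is an isomorphism
\[
\Phi:\Ska(\M)\xrightarrow{\ \cong\ }\Zd(\partial\M),\qquad [\Gamma]\mapsto\Zd(\Cyl(\M,\Gamma))(1).
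\]
\end{thm}

When $\cC$ is semisimple and the algebras are $\Delta$-separable, this is the main theorem of \cite{KR26} (Remarks~\ref{rk-adm} and \ref{rk-CRS}). In general the algebras in Theorem~\ref{t-intro} are those which represent exact pivotal module categories \cite{Shi24}. One might hope to allow every algebra, as the definition of the skein module does. This is impossible.

\begin{thm}[Theorem \ref{t-converse}]\label{t-intro-converse}
Let $\fA$ be any class of algebras in $\cC$. Suppose that there is a TQFT on admissible $\fA$-labelled defect bordisms for which $\Phi$ is a well-defined isomorphism whenever $\M$ is a ball. Then every algebra in $\fA$ is exact and admits a symmetric Frobenius structure.
\end{thm}

The two admissibility conditions are also needed (Examples~\ref{eg-plain} and \ref{eg-lagrangian}).

Without separability the holes in a surface are visible, and the projector which defines the state spaces in \cite{CRS18,KR26} does not exist. We define state spaces as quotients instead, and we fill each hole with a morphism which we call a \emph{plug}. A plug uses two projective ribbons, one on each side of the surface. It exists because $A$ is exact and $\cC$ is modular. It is not unique, but any two plugs can be compared by splitting a hole in two and closing either half.

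The equation defining a plug is a braided form of Higman's criterion for projectivity \cite{Hig55}. The use of auxiliary projective ribbons is modelled on the chromatic and gluing morphisms of \cite{CGHP26}. The maps $\Phi$ and $\Psi$ of Section~\ref{s-main}, and the idea of writing a boundary colour as a retract of a free module, are taken from \cite{KR26}.

\medskip\noindent
\textbf{Outlook.}
As in \cite{KR26}, all bulk regions carry the same label $\cC$, and line defects are framed. We do not treat domain walls between different bulk theories. It would be interesting to check the additional axioms of \cite{HR25} for $\Zd$, which would give correlators for non-separable algebras, and to compare Example~\ref{eg-lagrangian} with the boundary condition of \cite{RW26}.

\medskip\noindent
\textbf{Outline.}
Section~\ref{s-background} fixes conventions and constructs plugs. Section~\ref{s-skein} introduces admissible defect skein modules. In Section~\ref{s-tqft} we recall $\Zr$ and construct $\Zd$. Section~\ref{s-main} proves that $\Phi$ is an isomorphism and shows that the hypotheses are necessary.

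\section{Notation and conventions}\label{s-background}

\subsection{Algebra}

Throughout, $\kk$ is an algebraically closed field and $\cC$ is a \emph{modular tensor category}: a finite tensor category \cite{EGNO15} with braiding $\sigma$ and ribbon twist $\theta$, in which every transparent object is a direct sum of copies of $\One$. We suppress associators and the pivotal structure. The tensor product is exact, and a tensor product with a projective factor is projective.

We fix a projective generator $G$. The canonical coend $\cL$ is the quotient of $G^\vee\ot G$ by the images of $f^\vee\ot\id-\id\ot f$ for $f\in\End(G)$ \cite[\S 5.1]{KL01}.

For an algebra $(A,\mu,\eta)$ in $\cC$ we write $\mu^{(n)}:A^{\ot n}\to A$ for the iterated product and $A\Mod$ for the category of left modules.

\begin{defn}
The algebra $A$ is \emph{exact} if $N\ot P$ is projective in $A\Mod$ for all $N\in A\Mod$ and all projective $P\in\cC$ \cite{EO04}. A \emph{symmetric Frobenius structure} on $A$ is a morphism $\epsilon:A\to\One$ such that the pairing $\beta=\epsilon\mu$ is non-degenerate and
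\[
\beta=\beta\circ\sigma_{A,A}\circ(\id_A\ot\theta_A).
\]
We write $\kappa:\One\to A\ot A$ for the copairing. The structure is \emph{$\Delta$-separable} if $\mu\kappa=\eta$.
\end{defn}

Symmetry implies that the coupons $\kappa$ and $\epsilon\mu^{(n)}$ are invariant under cyclic rotation of their legs. A $\Delta$-separable algebra is exact, since $N\ot P$ is then a retract of $A\ot N\ot P$.

Let $P,Q\in\cC$. The object $R=P\ot Q$ has the half-braiding
\[
\gamma_V=(\sigma_{P,V}\ot\id_Q)\circ(\id_P\ot\sigma_{V,Q}^{-1}):R\ot V\to V\ot R,
\]
in which $V$ passes behind $P$ and in front of $Q$.

\begin{defn}
Let $A$ be a symmetric Frobenius algebra. A \emph{plug} for $A$ based on $(P,Q)$ is a morphism $\zeta:R\to A\ot R$ such that
\begin{equation}\label{eq-plug}
(\mu^{(3)}\ot\id_R)(\id_{A\ot A}\ot\gamma_A)(\id_A\ot\zeta\ot\id_A)(\gamma_A\ot\id_A)(\id_R\ot\kappa)=\eta\ot\id_R.
\end{equation}
\end{defn}

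On the left of \eqref{eq-plug}, all $A$-ribbons lie in one plane, with $P$ in front of it and $Q$ behind it. The copairing forms a loop around the coupon $\zeta$, and its two legs are multiplied with the $A$-leg of $\zeta$, one on each side. The equation says that the loop and the coupon cancel.

\begin{prop}\label{p-plug}
An exact symmetric Frobenius algebra has a plug based on any pair of projective objects.
\end{prop}

\begin{proof}
Make $B=A\ot R$ an $A$-bimodule, with left action $\mu\ot\id_R$ and right action $r=(\mu\ot\id_R)(\id_A\ot\gamma_A)$. We first show that $B$ is a projective bimodule.

An exact module category is a direct sum of indecomposable ones, so we may assume that $A$ is indecomposable. Then the category ${}_A\cC_A$ of bimodules is a finite tensor category \cite[\S 3]{EO04}. Write $\overline{\cC}$ for $\cC$ with the inverse braiding and twist, and $\cZ$ for the Drinfeld centre. The bimodule $B$ is the image of the projective object $P\boxtimes Q$ under
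\[
\cC\boxtimes\overline{\cC}\longrightarrow\cZ(\cC)\xrightarrow{\ A\ot-\ }\cZ({}_A\cC_A)\longrightarrow{}_A\cC_A.
\]
The first functor is an equivalence because $\cC$ is modular \cite[Thm.\,1.1]{Shi19}. The second is an equivalence by \cite{Sch01}. The third is the forgetful functor. It is a surjective tensor functor, and such functors preserve projectives \cite[Prop.\,3.39, Thm.\,2.5]{EO04}. So $B$ is projective.

It follows that the bimodule epimorphism $r:B\ot A\to B$ has a bimodule section $t$. Put $g=(\id_B\ot\epsilon)t$ and $\zeta=g(\eta\ot\id_R)$. Since $t$ is a right module map and $g$ is a left module map,
\[
t=(g\ot\id_A)(r\ot\id_A)(\id_B\ot\kappa),\qquad g=(\mu\ot\id_R)(\id_A\ot\zeta).
\]
Substituting these into $rt(\eta\ot\id_R)=\eta\ot\id_R$ gives \eqref{eq-plug}.
\end{proof}

\subsection{Topology}

Manifolds are compact, smooth and oriented. We use the defect surfaces of \cite[\S 4.2]{KR26}, but allow arbitrary algebras as labels.

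\begin{defn}
A \emph{defect surface} $\Su$ is a closed surface $S$ with finitely many framed, signed points (\emph{point defects}) and finitely many disjoint oriented arcs and circles (\emph{line defects}). Arcs end at point defects, and the framing orders the segments incident to each point. Each line defect is labelled by an algebra. Each point defect is labelled by a multimodule over the incident algebras, that is, a module over their ordered tensor product, with opposite algebras taken according to orientation. An isolated point is labelled by an object of $\cC$.
\end{defn}

We only use multimodules through their geometric description in \cite[\S\S 2, 5]{CRS18}. In $\Su\times I$, a point defect becomes a ribbon, and the incident segments become oriented \emph{sheets} which meet along it. An \emph{end} is an $A$-labelled ribbon which lies flat in a sheet labelled $A$, runs towards a line bounding that sheet, and is attached to this line by the action. The multimodule axioms say that the following moves preserve the Reshetikhin--Turaev evaluation.
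\begin{itemize}
\item[(M1)] Two adjacent ends in one sheet can be merged using $\mu$. An end which starts at the unit $\eta$ can be erased.
\item[(M2)] Ends in different sheets can be moved past each other.
\end{itemize}

\begin{defn}\label{d-based}
A defect surface is \emph{based} if it is equipped with a finite set $\tau$ of \emph{base points} on its line defects, with at least one on each circle. We regard a base point as a positive point defect labelled by the regular bimodule. The line defects are then cut into arcs, which we call \emph{edges}. We write $\D^\tau$ for the set of point defects and base points, labelled by their underlying objects.

For an edge $e$ labelled $A$, let $\D^\tau_e$ be $\D^\tau$ together with one more positive $A$-labelled point on $e$. Let
\[
a_e^0,\ a_e^1:(S,\D^\tau_e)\to(S,\D^\tau)
\]
be the ribbon cylinders in which the extra ribbon runs in the sheet $e\times I$ and is attached as an end to the vertical ribbon over the initial, respectively the terminal, point of $e$.
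\end{defn}

By a \emph{coupon} in a ball with marked boundary points we mean a linear combination of ribbon graphs ending at these points, considered up to equality of evaluations. Thus the coupons form a Hom-space of $\cC$.

\begin{defn}
Suppose the boundary of a ball is a based defect sphere, and extend its defects radially outwards. A coupon in the ball is \emph{balanced} if, for each edge $e$, an end in the sheet over $e$ can be moved from one of the two lines bounding that sheet to the other without changing the evaluation.
\end{defn}

For example, if $N,N'$ are left $A$-modules and there is a single sheet, on the left, then a coupon $N\ot V\to N'\ot W$ is balanced if and only if it is a module map.

\section{Admissible defect skein modules}\label{s-skein}

We recall the skein modules of \cite[\S 3]{KR26} for module categories of the form $A\Mod$, and impose the admissibility condition of \cite{CGP23}. The algebras in this section are arbitrary.

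\subsection{Colourings and skein relations}

Let $\M$ be a 3-manifold $M$ whose boundary is a defect surface, and attach an outer collar $\partial\M\times I$.

\begin{defn}
A \emph{coloured graph} in $\M$ is a ribbon graph $\Gamma\subset M$ which meets $\partial M$ exactly in the union of the defects, labelled as follows.
\begin{itemize}
\item Interior edges and vertices carry objects and morphisms of $\cC$. At an isolated point defect there ends an interior edge with the same label.
\item An edge of $\Gamma$ in a line defect labelled $A$ is oriented like that defect and carries a left $A$-module, on which $A$ acts from the sheet in the collar.
\item Each non-isolated point defect is a vertex, and the vertical ribbon in the collar counts as one of its legs. Every boundary vertex carries a balanced coupon.
\end{itemize}
Graphs are taken up to isotopies which fix the point defects and preserve the line defects.
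\end{defn}

An embedded cube is \emph{valid} if it lies in the interior, or if it meets $\partial M$ in one face and the defects in this face form a single arc or the star of one non-isolated point defect. A \emph{skein relation} is a sum $\sum_ic_i\Gamma_i$ of coloured graphs which agree outside a valid cube, such that the corresponding sum of evaluations of the underlying $\cC$-coloured graphs in the cube is zero. The span of coloured graphs modulo skein relations is $\Sk(\M)$.

This is the skein module of \cite{KR26}. There a vertex at a point defect $X$ is labelled by a morphism out of a relative tensor product $X\ot_AN\ot V$. Composing with the epimorphism from $X\ot N\ot V$ identifies such morphisms with balanced coupons, and it identifies the two evaluations in a cube.

\begin{defn}
A coloured graph is \emph{admissible} if it has a projective interior edge in every component of $M$. A skein relation is \emph{admissible} if in every component its graphs share a projective interior edge which is not contained in the cube. The \emph{admissible defect skein module} $\Ska(\M)$ is the span of admissible graphs modulo admissible relations. If the only defects are a set $\D$ of marked points, we write $\Ska(M,\D)$.
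\end{defn}

\begin{rmk}\label{rk-adm}
If $\cC$ is semisimple, then $\Ska(\M)\cong\Sk(\M)$: the inverse of the evident map adds a small $\One$-coloured unknot to each component. The two modules also agree for any $\cC$ if each component of $M$ has an isolated point defect with a projective label, since all graphs and relations are then admissible.
\end{rmk}

We will often drag a short piece of a projective edge along a path to a place where it is needed. We call the result a \emph{finger}. Pulling a finger is an isotopy, and two fingers can be made disjoint by general position.

\subsection{Exactness and surgery}

The next three lemmas are variants of known results \cite{CGHP26,RST24,MW24}. We give proofs because we need non-projective labels and disconnected boundaries.

\begin{lemma}\label{l-right-exact}
The space $\Ska(M,\D)$ is a right exact functor of the label of any positive marked point.
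\end{lemma}

\begin{proof}
Let $Y'\xrightarrow{p}Y\xrightarrow{q}Y''\to0$ be exact. We construct an inverse to the map induced by $q_*$ on the cokernel of $p_*$. Given a graph ending at $Y''$, pull a finger $P$ next to the marked point and insert a section $Y''\ot P\to Y\ot P$ of $q\ot\id_P$.

Consider a second choice with finger $P'$, and pull both fingers at once. Both results are then obtained by inserting a section of $q\ot\id_{P\ot P'}$ into the same graph. By projectivity, the difference of two such sections factors through $p\ot\id_{P\ot P'}$. So the class in the cokernel is independent of choices. The finger can be chosen to avoid the cube of any admissible relation, so we get a well-defined map. It is clearly a section of the map induced by $q_*$. It is also a retraction, because for any section $t$ the morphism $t(q\ot\id_P)-\id$ factors through $p\ot\id_P$.
\end{proof}

\begin{lemma}\label{l-surgery}
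Let $\M$ be connected, and let $\M_K$ be obtained by surgery on a framed knot $K$ in its interior. Then $\Ska(\M)\cong\Ska(\M_K)$.
\end{lemma}

\begin{proof}
We use the following facts from \cite{CGHP26}. An admissible graph together with an unlabelled (``red'') framed link defines a skein: colour each red component by $G$, pull a finger $P$ next to it, and insert a chromatic morphism $\mathsf c_P\in\End(G\ot P)$. This skein is independent of the choices, and is unchanged when an edge slides over a red component. The proofs take place near the link and the fingers, so they are unaffected by the boundary. Finally, as $\cC$ is modular, a distant $0$-framed red Hopf link multiplies a skein by a scalar $\omega\neq0$.

Define $z_K:\Ska(\M)\to\Ska(\M_K)$ by moving a graph off $K$ and adding a red meridian of $K$. Passing an edge through $K$ amounts to a slide over this meridian, so $z_K$ is well defined. If $K'\subset M_K$ is the dual knot, then $z_{K'}z_K$ adds a red copy of $K$ together with a red meridian.

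Colour this copy of $K$ by $G$. The meridian gives an endomorphism $m$ of $G$, whose image is transparent by the sliding property. Hence $m=\sum_ix_iy_i$ with $y_i:G\to\One$ and $x_i:\One\to G$. The $G$-edge is thereby cut and can be retracted. What remains is the coupon $\sum_i(y_i\ot\id_P)\mathsf c_P(x_i\ot\id_P)$ on the finger. This coupon does not depend on $K$, and the case of an unknot shows that it is $\omega\,\id_P$. So $z_{K'}z_K=\omega\,\id$, and likewise in the other order.
\end{proof}

For a connected marked surface $(S,\D)$ of genus $g$, let $Y(S,\D)$ be the tensor product of $\cL^{\ot g}$ and the labels of $\D$, dualized at negative points.

\begin{lemma}\label{l-bound}
Let $M$ be connected with boundary components $(S_i,\D_i)$ for $1\le i\le n$, and put $Y_i=Y(S_i,\D_i)$. Then
\[
\dim\Ska(M,\D)\le\prod_{i=1}^n\dim\Hom_{\cC}(Y_i,\One).
\]
\end{lemma}

\begin{proof}
Connected 3-manifolds with the same boundary are related by surgery. By Lemma~\ref{l-surgery} we may therefore assume that $M$ is obtained from $M_0$, the complement of $n$ balls in $S^3$, by attaching $g_i$ one-handles to the $i$-th boundary sphere.

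Pull a finger through each handle and fuse the edges there. As every projective is a retract of a sum of copies of $G$, the skein module is spanned by graphs with a single $G$-edge through each handle. Endomorphisms of $G$ can be moved through the handles. By Lemma~\ref{l-right-exact} and the presentation of $\cL$, it follows that $\Ska(M,\D)$ is a quotient of $\Ska(M_0,Y_1,\dots,Y_n)$, with one marked point on each sphere.

Consider the two morphisms $G^\vee\ot Y_i\ot G\to Y_i$ in which a $G$-cap passes over and under $Y_i$. They induce the same map on skein modules, since the cap can be swept around the $i$-th sphere. By Lemma~\ref{l-right-exact} we may replace $Y_i$ by their coequalizer. This quotient of $Y_i$ has trivial double braiding with $G$, so it is transparent. Hence it is $\One^{\oplus m_i}$ with $m_i\le\dim\Hom_{\cC}(Y_i,\One)$. We are left with $\prod_im_i$ copies of $\Ska(M_0)\cong\Ska(S^3)$. This space is dual to the space of modified traces on the projective ideal \cite{CGP23}, which is one-dimensional \cite[Cor.\,5.6]{GKP22}.
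\end{proof}

\subsection{An example}

\begin{eg}\label{eg-ball}
Let $A$ be any algebra, let $X,Y\in A\Mod$, and let $P\in\cC$ be projective. Let $\Su_{X,Y;P}$ be the sphere with an $A$-labelled arc from $(X,-)$ to $(Y,+)$ and an isolated point $(P,+)$. For the ball $\M$ with this boundary, evaluation of the underlying ribbon graph gives an isomorphism
\[
\Ska(\M)\cong\Hom_A(X,Y\ot P).
\]
Indeed, evaluation respects skein relations, and it gives a module map because all boundary vertices are balanced. Conversely, a relation at the initial point of the arc makes the vertex there an identity. The rest of the graph can then be moved into a valid cube at the terminal point and replaced by its evaluation. In the same way, the ball bounded by the oppositely oriented sphere has skein module $\Hom_A(Y\ot P,X)$.
\end{eg}

\section{Non-semisimple TQFT with line and surface defects}\label{s-tqft}

\subsection{The theory with line defects}

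A bordism with a $\cC$-coloured ribbon graph is \emph{admissible} if every component disjoint from the incoming boundary contains a projective edge. Surfaces carry Lagrangian subspaces and bordisms carry integer weights, to absorb the gluing anomaly. None of our constructions changes these data, so we suppress them. Cylinders and manifolds carrying skeins have weight zero.

We use the following results of \cite[Thm.\,1.1 and \S 4]{DGG22}. There is a symmetric monoidal functor $\Zr$ from admissible ribbon bordisms to $\Vect_{\kk}$ which respects admissible skein relations. For connected $S$ one has $\Zr(S,\D)\cong\Hom_{\cC}(Y(S,\D),\One)^*$. For any connected $M$, the space $\Zr(\partial M,\D)$ is spanned by the vectors of admissible graphs in $M$. (The red edges allowed in \cite{DGG22} can be replaced by ordinary ones next to a projective edge.) For semisimple $\cC$ this is the Reshetikhin--Turaev theory.

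\begin{prop}\label{p-phi}
For every $M$, the map
\[
\phi:\Ska(M,\D)\to\Zr(\partial M,\D),\qquad[\Gamma]\mapsto\Zr(M,\Gamma)(1)
\]
is an isomorphism. In particular $\Zr(S,\D)$ is right exact in each positive label.
\end{prop}

\begin{proof}
By monoidality we may assume that $M$ is connected. Then $\phi$ is surjective, and by Lemma~\ref{l-bound} the dimension of its source is at most that of its target. As $\phi$ commutes with attaching cylinders, the last claim follows from Lemma~\ref{l-right-exact}.
\end{proof}

Fix an identification $\Ska(B^3,\One)\cong\kk$. A morphism $u:Y\to\One$ then induces a linear form $u_*$ on $\Ska(B^3,Y)$.

\begin{cor}\label{c-ball}
The map $\Hom_{\cC}(Y,\One)\to\Ska(B^3,Y)^*$, $u\mapsto u_*$, is a natural isomorphism.
\end{cor}

\begin{proof}
A non-zero $u$ is an epimorphism, so $u_*\neq0$ by Lemma~\ref{l-right-exact}. The dimensions agree by Proposition~\ref{p-phi}.
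\end{proof}

\subsection{Defect bordisms}

We use the defect bordisms of \cite{CRS18,KR26}, with point defects thickened to balls.

\begin{defn}
A \emph{defect bordism} $\N:\Su\to\Su'$ is a bordism $N$ with finitely many disjoint balls in its interior (\emph{point defects}), and with oriented \emph{surface defects} and framed oriented \emph{line defects} in the complement of these balls. The defects are locally modelled on cylinders over defect surfaces. In particular, surfaces are labelled by algebras and lines by multimodules. The boundary of each ball is a based defect sphere, and the ball is labelled by a balanced coupon. Defect bordisms are taken up to diffeomorphism relative to the boundary.

A \emph{chamber} is a component of the complement of the defects. A \emph{projective ribbon} is a line defect which bounds no sheet and has a projective label; it runs through a single chamber. We call $\N$ \emph{admissible} if every chamber meets $\Su$ or contains a projective ribbon, and \emph{saturated} if every chamber contains a projective ribbon.
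\end{defn}

A chamber of $\N'\circ\N$ either contains a chamber of $\N$ or is a chamber of $\N'$ disjoint from its incoming boundary. So if $\N'$ is admissible and $\N$ is admissible (or saturated), then $\N'\circ\N$ is admissible (or saturated). For a class $\fA$ of algebras we obtain a symmetric monoidal category $\Bord(\fA)$ of $\fA$-labelled defect surfaces and admissible defect bordisms.

From now on its objects are based. Morphisms ignore the base points of their source and target, so this gives an equivalent category.

\subsection{The theory with surface defects}

In this subsection, and until the end of \S\ref{ss-iso}, $\fA$ is the class of exact symmetric Frobenius algebras.

\begin{defn}\label{d-state}
In the notation of Definition~\ref{d-based}, the \emph{state space} of $\Su$ is
\[
\Zd(\Su)=\Zr(S,\D^\tau)\Big/\sum_e\im\big(\Zr(a_e^0)-\Zr(a_e^1)\big).
\]
We write $\pi$ for the quotient map, and $\pi'$ for that of $\Su'$.
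\end{defn}

We first assign linear maps to saturated bordisms $\N:\Su\to\Su'$.

\begin{defn}
A \emph{skeleton} of $\N$ is a finite graph $s$ without isolated vertices, embedded in the surface defects, with the following properties.
\begin{itemize}
\item Edges of $s$ may end on line defects, at pairwise distinct points.
\item Exactly one edge ends at each base point of $\Su$, of $\Su'$ and of the point defects. Otherwise $s$ avoids $\partial N$ and the point defects.
\item Cutting the surface defects along $s$ and the line defects leaves discs, called \emph{windows}, each of which meets $\partial N$ in at most one edge.
\end{itemize}
A window is \emph{incoming}, \emph{outgoing} or \emph{interior} according to whether it meets $\Su$, $\Su'$ or neither.
\end{defn}

Skeleta exist: cut off a strip along each edge of $\partial N$, and cut the rest into discs.

A skeleton turns $\N$ into a ribbon bordism. We keep the line defects and the coupons. On each edge of $s$ we lay the copairing $\kappa$, flat in the surface. We label each $n$-valent vertex by $\epsilon\mu^{(n)}$ and each endpoint on a line defect by the action. At a base point the ribbon is joined to the $A$-labelled marked point, through $\beta$ if the orientation requires it. By rotation invariance, none of this involves a choice.

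To \emph{plug} a window $W$, choose a point of $\partial W$ on a line defect or an edge of $s$, away from all vertices. We call it the \emph{foot}. The chambers in front of and behind $W$ contain projective ribbons $P$ and $Q$. Pull fingers from them, inside these chambers, to a point of $W$ near the foot. Join the fingertips by a plug $\zeta$ from Proposition~\ref{p-plug}, and attach the $A$-leg of $\zeta$ as an end at the foot.

Let $N_s:(S,\D^\tau)\to(S',\D^{\tau'})$ be the ribbon bordism obtained by placing \emph{one plug in each interior window and each outgoing window}, and none in the incoming windows. The choice of plugs is left out of the notation. All local moves below leave part of a projective ribbon untouched, so they are admissible.

\begin{lemma}\label{l-slide}
An additional end in a window $W$ can be slid along any arc of $\partial W$ which avoids $\partial N$ and the foot of the plug of $W$, without changing the value of $\Zr$. After composing with $\pi'$, it can also be slid across an edge of $\Su'$.
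\end{lemma}

\begin{proof}
Here edges of $s$ count as lines labelled by the regular bimodule. The end passes a vertex of $s$ by associativity and rotation invariance, and it passes a copairing on either side by the Frobenius property and symmetry. It passes between an edge of $s$ and a line defect by (M1). It passes attachments from other sheets by (M2), and point defects because their coupons are balanced. The last claim is the relation defining $\Zd(\Su')$.
\end{proof}

\begin{lemma}\label{l-erase}
Let $c$ be an edge of $s$ whose endpoints are distinct and are not base points. Suppose that $c$ carries no foot and has a plugged window $W$ on exactly one side. Then $\pi'\Zr(N_s)$ is unchanged if $c$ and the plug of $W$ are erased.
\end{lemma}

\begin{proof}
By associativity, we may regard the two legs of the copairing on $c$ as ends attached to $\partial W\setminus c$. This is a path which contains the foot once and contains no edge of $\Su$. By Lemma~\ref{l-slide} we can slide the two ends along it until they lie on either side of the foot. As $W$ is a disc, $c$ is now isotopic to a small loop around the plug. Merge the three ends by (M1). We obtain the left side of \eqref{eq-plug}, attached as a single end. By \eqref{eq-plug} and (M1) it can be erased, and the fingers can be retracted.
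\end{proof}

This proof takes place near $W$. It does not use what lies on the other side of $c$.

\begin{prop}\label{p-independent}
The map $\pi'\Zr(N_s)$ does not depend on the skeleton or on the plugs. It factors through $\pi$, and so defines a linear map $\langle\N\rangle:\Zd(\Su)\to\Zd(\Su')$.
\end{prop}

\begin{proof}
Fix $s$ and take two systems of plugs. After a small isotopy their feet and fingers are disjoint, so it suffices to exchange the plug in a single window. Insert both plugs, together with a new edge $c$ which separates them. Lemma~\ref{l-erase} applies on both sides of $c$. On one side it leaves the first plug, and on the other it leaves the second. Hence the plugs do not matter.

Now consider the following changes of $s$.
\begin{enumerate}
\item Subdividing an edge. This preserves the value because $\beta$ and $\kappa$ are dual.
\item Adding an edge with one free endpoint. This inserts the unit, and so preserves the value.
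\item Adding an edge, with distinct endpoints, which cuts a window in two. At least one of the new windows is interior, and the other has the type of the old window. Choosing the feet away from the new edge, we see from Lemma~\ref{l-erase} that the value is preserved.
\end{enumerate}
Let $s,s'$ be two skeleta. After a small isotopy they agree near the base points and are in general position elsewhere. Add edges to $s\cup s'$ until it is a skeleton $s''$, and subdivide so that there are no loops. For each window $W$ of $s$, the union of $s''\cap W$ and $\partial W\setminus\partial N$ is connected, because the windows of $s''$ are discs. So, after subdividing $s$, we can add the remaining edges of $s''$ one at a time, each touching what is already there. Every such step is of type (2) or (3). The same holds for $s'$, which proves independence of the skeleton.

Finally let $e$ be an edge of $\Su$. The incoming window at $e$ has no plug, and the rest of its boundary is a path between the endpoints of $e$. By Lemma~\ref{l-slide},
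\begin{equation}\label{eq-descend}
\Zr(N_s)\Zr(a_e^0)=\Zr(N_s)\Zr(a_e^1).
\end{equation}
So the map factors through $\pi$.
\end{proof}

\begin{lemma}\label{l-properties}
The maps assigned to saturated bordisms have the following properties.
\begin{itemize}
\item[(a)] $\langle\N'\circ\N\rangle=\langle\N'\rangle\langle\N\rangle$.
\item[(b)] They respect every skein relation in a cube which avoids the surface defects, provided that a projective ribbon of the surrounding chamber is not contained in the cube.
\item[(c)] Suppose $\N$ arises from a cylinder over a based defect surface by adding ribbon graphs in the chambers and multimodule maps on the vertical lines. Let $N_0$ be the ribbon cylinder formed by its line and point defects and the vertical ribbons over the base points. Then $\langle\N\rangle\pi=\pi'\Zr(N_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Skeleta of $\N$ and $\N'$ join to a skeleton of the composite. Along each edge of the middle surface, an outgoing window and an incoming window form an interior window with exactly one plug. Now use functoriality of $\Zr$.

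(b) Choose all fingers outside the cube.

(c) Take the skeleton consisting of the vertical lines over the base points and one horizontal edge across each strip $e\times I$. Lemma~\ref{l-erase} erases each horizontal edge together with the plug above it.
\end{proof}

It remains to treat chambers which meet the incoming boundary but contain no projective ribbon.

\begin{thm}\label{t-tqft}
For each admissible $\N:\Su\to\Su'$ there is a unique linear map $\Zd(\N)$ such that
\begin{equation}\label{eq-defining}
\Zd(\N)\langle\K\rangle=\langle\N\circ\K\rangle
\end{equation}
for all saturated $\K$ with target $\Su$. These maps form a symmetric monoidal functor
\[
\Zd:\Bord(\fA)\to\Vect_{\kk}.
\]
It agrees with $\langle-\rangle$ on saturated bordisms, and with $\Zr$ on bordisms without surface defects.
\end{thm}

\begin{proof}
Choose a projective presentation $P_1\xrightarrow{d}P_0\xrightarrow{p}\One\to0$. Let $\Su^+$ be $\Su$ with an additional point $(P_0,+)$ in each component $r$ of the complement of the defects. Let $\Su_r^+$ be the same surface with the label in $r$ changed to $P_1$. Consider the saturated cylinders
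\[
\E:\Su^+\to\Su,\qquad\F_r:\Su_r^+\to\Su^+,
\]
where $\E$ caps each additional ribbon with $p$, and $\F_r$ has a coupon $d$ on the ribbon in $r$. The sequence
\[
\bigoplus_r\Zd(\Su_r^+)\xrightarrow{\ \sum_r\langle\F_r\rangle\ }\Zd(\Su^+)\xrightarrow{\ \langle\E\rangle\ }\Zd(\Su)\to0
\]
is exact. Indeed, by Lemma~\ref{l-properties}(c) it is induced by the corresponding sequence for $\Zr$. That sequence is exact by Proposition~\ref{p-phi}, also with an extra point on any edge, and cokernels commute.

Since $pd=0$, parts (a) and (b) of Lemma~\ref{l-properties} give $\langle\N\circ\E\rangle\langle\F_r\rangle=\langle\N\circ\E\circ\F_r\rangle=0$. So there is a unique map $\Zd(\N)$ satisfying \eqref{eq-defining} for $\K=\E$.

Now let $\K$ be any saturated bordism with target $\Su$. For each $r$, pull a finger $P$ in $\K$ to the additional point in $r$, and write $\id_P=(p\ot\id_P)t$ with $t:P\to P_0\ot P$. These skein relations turn $\K$ into $\E\circ\K^+$ with $\K^+$ saturated. Hence
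\[
\Zd(\N)\langle\K\rangle=\Zd(\N)\langle\E\rangle\langle\K^+\rangle=\langle\N\circ\E\rangle\langle\K^+\rangle=\langle\N\circ\K\rangle.
\]

Applying \eqref{eq-defining} twice gives $\Zd(\N')\Zd(\N)\langle\K\rangle=\langle\N'\circ\N\circ\K\rangle$. By uniqueness, $\Zd$ preserves composition. In the same way it preserves identities and restricts as stated. The monoidal structure of $\Zr$ descends to the quotients of Definition~\ref{d-state}. It is natural because skeleta and plugs can be chosen componentwise, and it is symmetric by Lemma~\ref{l-properties}(c).
\end{proof}

\begin{rmk}\label{rk-CRS}
For a $\Delta$-separable algebra, $\zeta=\eta\ot\id_R$ is a plug. With this choice the fingers retract, and $N_s$ is the ribbon bordism of \cite{CRS18}. The skeleton of a cylinder gives the projector $P_\tau$ of \cite[\S 4.3]{KR26}. We have $\ker\pi\subset\ker P_\tau$ by the argument for \eqref{eq-descend}, and $\pi P_\tau=\pi$ by the argument for Lemma~\ref{l-properties}(c). So $\pi$ identifies $\im P_\tau$ with our state space. If $\cC$ is semisimple, every bordism becomes saturated on adding $\One$-labelled unknots, and we recover the defect TQFT used in \cite{KR26}.
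\end{rmk}

\section{The state-skein correspondence with exact defects}\label{s-main}

Let $\M$ be a 3-manifold whose boundary is an $\fA$-labelled defect surface $\Su$. Different choices of base points give canonically isomorphic objects of $\Bord(\fA)$. We take one base point on each circle and none on the arcs.

\subsection{Definition of linear maps}

A coloured graph $\Gamma$, together with the collar $\Su\times I$, forms a defect bordism
\[
\Cyl(\M,\Gamma):\emptyset\to\Su,
\]
in which the sheets of the collar end on the boundary edges of $\Gamma$. It has one chamber for each component of $M$, so it is saturated when $\Gamma$ is admissible.

\begin{prop}
The assignment $\Gamma\mapsto\Zd(\Cyl(\M,\Gamma))(1)$ induces a linear map $\Phi:\Ska(\M)\to\Zd(\Su)$.
\end{prop}

\begin{proof}
A skeleton is given by one edge from each base point down to $\Gamma$. It has one outgoing window for each edge of $\Su$, and no other windows. Given an admissible relation, choose the skeleton and the feet away from its cube. The complement of the cube in its component of $M$ is connected and meets a projective edge, so the fingers can be chosen away from the cube as well. The resulting ribbon graphs then satisfy an admissible relation in $\Ska(M,\D^\tau)$.
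\end{proof}

In the other direction we define
\[
\Psi:\Ska(M,\D^\tau)\to\Ska(\M).
\]
Let $\Gamma$ be a graph ending at $\D^\tau$. Along each edge $e$ of $\Su$ lay the copairing of its algebra $A$. Attach the two legs as ends to the ribbons of $\Gamma$ which arrive at the endpoints of $e$. At a base point, cap the outgoing $A$-ribbon with $\epsilon$.

Absorb each copairing into the vertex at the initial point of its edge. Then every boundary edge is coloured by the free module $A$, and the vertex at a base point is $\mu$. We call the boundary vertices obtained in this way \emph{standard}. They are balanced by the moves in the proof of Lemma~\ref{l-slide}, so $\Psi(\Gamma)$ is a coloured graph. Relations in the source take place in the interior, so $\Psi$ is well defined.

\subsection{Proof of the isomorphism}\label{ss-iso}

\begin{lemma}\label{l-psi-descends}
There is a linear map $\overline\Psi:\Zd(\Su)\to\Ska(\M)$ with $\overline\Psi\pi\phi=\Psi$.
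\end{lemma}

\begin{proof}
By Proposition~\ref{p-phi}, it suffices to show that $\Psi(a_e^0\circ\Gamma)=\Psi(a_e^1\circ\Gamma)$ for every admissible graph $\Gamma$ ending at $\D^\tau_e$. In the first graph, the extra $A$-ribbon is attached just below the standard vertex at the initial point of $e$. By (M1), (M2) and the Frobenius property, a relation in a cube at this point attaches it to the boundary edge $e$ instead, by multiplication from the interior side. This vertex is allowed, since right multiplication is a map of left modules. Move it along $e$, and apply the corresponding relation at the terminal point. The result is the second graph.
\end{proof}

\begin{lemma}\label{l-psi-surjective}
The map $\Psi$ is surjective.
\end{lemma}

\begin{proof}
Let $\Gamma$ be an admissible graph in $\M$. On each edge $e$ of $\Su$, labelled $A$, choose a segment of $\Gamma$ with colour $N$ and pull a finger $P$ next to it. By exactness $N\ot P$ is a projective module, so it is a retract of the free module $A\ot(N\ot P)$. Insert the inclusion and the retraction as two boundary vertices. Between them the boundary edge is coloured by $A$, and an interior edge $N\ot P$ runs parallel to it.

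Stretch these $A$-coloured segments by an isotopy until all boundary vertices lie in small valid cubes around the point defects and base points. We keep part of a projective edge outside these cubes in each component of $M$.

In the cube at a base point, the graph evaluates to a module map $f:A\ot V\to A\ot W$. Then $f=(\mu\ot\id_W)(\id_A\ot g)$ with $g=f(\eta\ot\id_V)$. So the graph in this cube is equivalent to a standard vertex and an interior coupon $g$.

In the cube at a point defect $X$, the graph evaluates to a balanced coupon $f$, and each of its legs along a line defect is coloured by the algebra of that defect. According to the orientation of such a leg, insert
\[
\id_A=\mu(\id_A\ot\eta)\qquad\text{or}\qquad\id_A=(\id_A\ot\epsilon\mu)(\kappa\ot\id_A).
\]
This presents the leg as an end, attached from the side of the sheet to a stub which is capped by $\eta$ or $\epsilon$. As $f$ is balanced, all these ends can be moved to the vertical ribbon $X$. The coupon $f$ with its capped stubs can then be placed in the interior. So the graph in this cube, too, has the same evaluation as a standard vertex together with an interior coupon.

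After these replacements the graph lies in the image of $\Psi$.
\end{proof}

\begin{lemma}\label{l-phi-psi}
We have $\Phi\Psi=\pi\phi$.
\end{lemma}

\begin{proof}
Compute $\Phi\Psi(\Gamma)$ with the skeleton consisting of a vertical edge under each base point. Such an edge merges with the standard vertex below it, and has the effect of removing the cap $\epsilon$. So the ribbon graph to be evaluated is $\Gamma$, extended vertically through the collar, with one horizontal copairing for each edge $e$ and a plugged outgoing window above it. By Lemma~\ref{l-erase} and the sentence after it, each copairing cancels its plug after applying $\pi$. What remains is $\pi\phi(\Gamma)$.
\end{proof}

\begin{thm}\label{t-main}
The maps $\Phi$ and $\overline\Psi$ are mutually inverse.
\end{thm}

\begin{proof}
Since $\pi\phi$ is surjective, Lemmas~\ref{l-psi-descends} and \ref{l-phi-psi} give $\Phi\overline\Psi=\id$. By Lemma~\ref{l-psi-surjective}, $\overline\Psi$ is surjective.
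\end{proof}

\subsection{Necessity of the hypotheses}

The definitions of $\Bord(\fA)$, $\Ska(\M)$ and $\Cyl(\M,\Gamma)$ make sense for arbitrary algebras. By Lemma~\ref{l-surgery}, the skein module of a connected $\M$ always depends, up to isomorphism, only on $\partial\M$. We now show that these spaces belong to a TQFT only for the algebras treated above. We do not even assume that the TQFT extends $\Zr$.

\begin{thm}\label{t-converse}
Let $\fA$ be any class of algebras in $\cC$, and let $Z:\Bord(\fA)\to\Vect_{\kk}$ be a symmetric monoidal functor. Suppose that $\Gamma\mapsto Z(\Cyl(\M,\Gamma))(1)$ induces an isomorphism $\Ska(\M)\to Z(\partial\M)$ whenever $M$ is a ball. Then every $A\in\fA$ is exact and admits a symmetric Frobenius structure.
\end{thm}

\begin{proof}
By a \emph{disc diagram} we mean $S^3$ with a flat $A$-labelled disc, bounded by a circle of left modules and module maps, together with a ribbon graph which has a projective edge and may be attached to these maps. We always pad the circle with identity coupons. Removing a small ball around a point of the circle leaves a bordism $\Cyl(\M,\Gamma)$ with $M$ a ball, and the small ball is an admissible bordism to $\emptyset$. By hypothesis, the value of $Z$ on disc diagrams therefore respects admissible skein relations.

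\emph{Exactness.} Let $\Su=\Su_{X,Y;P}$ be as in Example~\ref{eg-ball}. The cylinder $\Su\times I$ has one chamber, and this contains a projective ribbon. So it is admissible both as an evaluation and as a coevaluation for $\Su$. By Example~\ref{eg-ball}, it induces a perfect pairing
\[
b_X:\Hom_A(X,Y\ot P)\times\Hom_A(Y\ot P,X)\to\kk.
\]
Here $b_X(f,g)$ is the value of the disc diagram with coupons $f$ and $g$ whose $P$-legs are joined. For $h:X'\to X$, skein relations give $b_{X'}(fh,g)=b_X(f,hg)$. Thus there is a natural isomorphism
\[
\Hom_A(Y\ot P,-)\cong\Hom_A(-,Y\ot P)^*.
\]
The functor on the right is right exact, so $Y\ot P$ is projective. Hence $A$ is exact.

\emph{Symmetry.} Given an admissible graph in a ball with one outgoing $A$-leg, attach this leg by right multiplication to the boundary of a disc whose circle is coloured by $A$. Applying $Z$ gives a linear form on $\Ska(B^3,A)$. By Corollary~\ref{c-ball} it equals $\epsilon_*$ for a unique $\epsilon:A\to\One$. Put $\beta=\epsilon\mu$.

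If $\Gamma$ has two outgoing $A$-legs, then by associativity $\beta_*(\Gamma)$ is the value of the disc diagram in which the two legs are attached separately. The attaching points cut the circle into two arcs, and we can merge the legs along either one. The two results differ by a cyclic rotation of the legs of $\Gamma$. Therefore $\beta_*=(\beta\sigma_{A,A}(\id_A\ot\theta_A))_*$, and $\beta$ is symmetric by Corollary~\ref{c-ball}.

\emph{Non-degeneracy.} Let $\iota:J\to A$ be a subobject with $\beta(\id_A\ot\iota)=0$. Take $P\neq0$, $Y=A$ and $X=A\ot J\ot P$, and put
\[
f=\big(\mu(\id_A\ot\iota)\big)\ot\id_P:X\to A\ot P.
\]
For any module map $g:A\ot P\to X$ we have $fg=(\mu\ot\id_P)(\id_A\ot h)$, where $h=fg(\eta\ot\id_P)$. So $b_X(f,g)$ is $\epsilon_*$ applied to the graph obtained from $h$ by joining its $P$-legs. This is zero because $(\epsilon\ot\id_P)f=0$. As $b_X$ is perfect, $f=0$. Then $\iota\ot\id_P=0$, and so $J=0$. The morphism $A\to A^\vee$ induced by $\beta$ is thus a monomorphism between objects of equal length, and hence an isomorphism.
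\end{proof}

We close with two examples. The first shows that the skein module must be the admissible one.

\begin{eg}\label{eg-plain}
Let $\kk$ have characteristic zero and let $\cC$ be non-semisimple. Then $\One$ is not projective, but it has no non-split self-extensions \cite[Thm.\,4.4.1]{EGNO15}. So there is a non-split sequence $0\to U\to X\to\One\to0$ with $U\not\cong\One$ simple. For the ball with one marked point $X$ we get
\[
\Sk(B^3,X)=\Hom_{\cC}(\One,X)=0,\qquad\Zd(S^2,X)\cong\Hom_{\cC}(X,\One)^*\neq0.
\]
\end{eg}

The second shows that Theorem~\ref{t-intro} covers defects which no separable algebra describes, and that admissibility must be imposed on chambers.

\begin{eg}\label{eg-lagrangian}
Let $\cB$ be a non-semisimple modular tensor category, and put $\cC=\cB\boxtimes\overline{\cB}\simeq\cZ(\cB)$. Let $F:\cC\to\cB$ be the forgetful functor. Its right adjoint sends $\One$ to the canonical algebra $A=\int_{X}X\boxtimes X^\vee$. This algebra is commutative and has trivial twist. It is Frobenius because $\cB$ is unimodular \cite{Shi17}, and so it is symmetric Frobenius. It is exact because $A\Mod\simeq\cB$ and $F$ preserves projectives. Thus Theorem~\ref{t-intro} applies to $A$.

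The category ${}_A\cC_A$ is that of right exact $\cC$-module endofunctors of $\cB$. It is equivalent to $\cB\boxtimes\cB$, acting by left and right multiplication \cite[\S 3]{EO04}. Let $P\in\cC$ be projective and non-zero. The two bimodules $A\ot P$, defined by an overcrossing and an undercrossing, correspond to $F(P)\boxtimes\One$ and $\One\boxtimes F(P)$. Neither is projective, since $\One\in\cB$ is not. For a separable algebra $A'$, on the other hand, $A'\ot P$ is a retract of the free bimodule on a projective object, and so it is projective. These bimodules represent the functor $-\ot P$ and depend only on the module category. Hence $A$ is not Morita equivalent to any separable algebra.

Finally, consider the sphere with bimodule points $(X,-)$ and $(A,+)$ joined by two $A$-labelled arcs, and with a point $(P,+)$ in one hemisphere. By Definition~\ref{d-state} and Corollary~\ref{c-ball}, the dual state spaces of this sphere and its opposite are
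\[
\Hom_{{}_A\cC_A}(A\ot P,X)\qquad\text{and}\qquad\Hom_{{}_A\cC_A}(X,A\ot P).
\]
These identifications are natural in $X$ by Lemma~\ref{l-properties}(c). Suppose $\Zd$ extended to all defect bordisms with a projective ribbon in each \emph{component} disjoint from the incoming boundary. Then the two spaces would be naturally dual, and $A\ot P$ would be a projective bimodule, as in the proof of Theorem~\ref{t-converse}. So there is no such extension.
\end{eg}

\end{document}
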